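\documentclass[DIV=12,numbers=enddot,leqno]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem,hyperref}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=1pt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{numpar}[1]{\par\medskip\refstepcounter{thm}\noindent\textbf{\thethm.\ #1}\ ---\ \ignorespaces}{\par\medskip}

\newcommand{\ku}{\mathrm{ku}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TCref}{\mathrm{TC}^{-,\mathrm{ref}}}
\newcommand{\Tref}{T^{\mathrm{ref}}}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IC}{\mathbb C}
\newcommand{\IE}{\mathbb E}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Vv}{\mathcal V}
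\newcommand{\Ww}{\mathcal W}
\newcommand{\Xx}{\mathcal X}
\newcommand{\hS}{\mathrm hS^1}
\newcommand{\qpower}{\llbracket q-1\rrbracket}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\indcolim}{\text{``}colim\text{''}}

\title{Symmetric powers of a disc and refined $\TC^-$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract. ---} Meyer and Wagner proved that the homotopy groups of the refined negative cyclic homology of $\ku_p^\wedge\otimes\IQ$ and $\KU_p^\wedge\otimes\IQ$ are rings of overconvergent functions.

We give a shorter proof, which uses neither $q$-de Rham cohomology nor multiplicative structures on Moore spectra. A vector bundle on the symmetric powers of a disc provides a tower of algebras $\ku/p^\alpha$ whose $\TC^-$ has explicit generators. The theorem then follows from three elementary properties of a sum of $q$-multinomial coefficients.
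\end{abstract}

\tableofcontents

\section{Introduction}

If a prime $p$ is invertible in a ring spectrum, then it is invertible in its $\TC^-$. This fails for the refinement of $\TC^-$ introduced by Efimov and Scholze. Over complex $K$-theory, Meyer and Wagner \cite{MW} determined exactly what survives, and thereby confirmed a conjecture of Scholze and Efimov.

Their argument passes through $q$-de Rham cohomology. In this article we'll prove the same result by a direct calculation.

\subsection{Refined \texorpdfstring{$\TC^-$}{TC-}}

\begin{numpar}{The refinement (Efimov--Scholze).}\label{par:Refinement}
Let $k$ be an $\IE_\infty$-algebra over $\ku$. Put $\Lambda=k^{\hS}$ and $R=\pi_*\Lambda$. Let $\beta\in R_2$ be the Bott element, $q\in R_0$ the class of the standard character of $S^1$, and $t\in R_{-2}$ the complex orientation with $q=1+\beta t$. Homotopy fixed points identify $k$-modules with $S^1$-action with the symmetric monoidal $\infty$-category $\Dd$ of $t$-complete $\Lambda$-modules \cite[\S7]{MNN}. So $T=\TC^-(-/k)$ is a symmetric monoidal colimit-preserving functor from localising motives over $k$ to $\Dd$. By Efimov's rigidity theorem \cite{Efimov}, it has a unique lift of the same kind to nuclear ind-objects,
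\[
\Tref=\TCref(-/k)\colon \mathrm{Mot}_k^{\mathrm{loc}}\longrightarrow\mathrm{Nuc}(\Lambda)\subseteq\Ind(\Dd)\,.
\]
We only use that $\Tref$ is a symmetric monoidal colimit-preserving functor to $\Ind(\Dd)$ with $\colim\circ\,\Tref\simeq T$. Homotopy groups of ind-objects are taken termwise.
\end{numpar}

\subsection{What survives rationalisation?}

Fix a prime $p$ and let $k$ be $\ku_p^\wedge$ or $\KU_p^\wedge$. Then $R$ is the graded ring $\IZ_p[\beta]\llbracket t\rrbracket$ or $\IZ_p\qpower[\beta^{\pm1}]$. We write $[n](t)=(q^n-1)/\beta$ for the $n$-series.

\begin{numpar}{Overconvergent functions.}\label{par:Overconvergent}
In the two cases, let $X$ be the complement of $\{p=0,\ q=1\}$ in $\Spa\IZ[\beta,t]^\wedge_{(p,t)}$ or in $\Spa\IZ_p\qpower$. In the first case the grading amounts to an action of the adic unit circle $\mathbb T$. In the second case we put $\beta=1$ when evaluating elements of $R$ at points. Let
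\[
Z=\{p=0\}\cup\bigcup_{n\geqslant0}\bigl\{[p^n](t)=0\bigr\}\subseteq X\,.
\]
If homogeneous elements $f,g\in R$ have no common zero on $X$, the graded ring of functions on the rational subset $U=\{|f|\leqslant|g|\}$ is
\[
\Oo(U)=C[1/g]\,,\qquad C=R\langle z\rangle/(gz-f)\,,
\]
where $R\langle z\rangle$ is the graded $(p,t)$-adic completion of $R[z]$. We regard $\Oo(U)$ as the ind-object of the complete modules $g^{-N}C$. Subsets of this form are cofinal among the neighbourhoods of $Z$ (Lemma~\ref{lem:Neighbourhoods}), and we put $\Oo(Z^\dagger)=\indcolim_{U\supseteq Z}\Oo(U)$.\footnote{For $\ku_p^\wedge$ the ideal $(p,\beta t)$ isn't open, so a convention is needed. We follow \cite[\S4.2]{MW}, where $X$ is treated as quasi-compact: subsets $U$ as above count as affinoid, and the complement of a neighbourhood of $Z$ lies in one of the sets $W_{\ell,r,s}$ recalled in \S\ref{subsec:Neighbourhoods}. For $\KU_p^\wedge$ both conditions are automatic.}
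\end{numpar}

\begin{thm}[Meyer--Wagner]\label{thm:Main}
Let $k$ be $\ku_p^\wedge$ or $\KU_p^\wedge$. Then $\TCref(k\otimes\IQ/k)$ is concentrated in even degrees, and there is an isomorphism of graded ind-$R$-algebras
\[
\pi_*\TCref(k\otimes\IQ/k)\cong\Oo(Z^\dagger)\,.
\]
\end{thm}

These are the two isomorphisms $\mathrm A_{\KU,p}\cong\Oo(Z^\dagger)$ and $\mathrm A^*_{\ku,p}\cong\Oo_{Z^{*,\dagger}/\mathbb T}$ of \cite[\S1.2]{MW}. There both sides are turned into solid sheaves by taking the colimit of the ind-system; we prove the isomorphism before taking colimits. The proof also gives the integral answer.

\begin{cor}\label{cor:Integral}
Let $k$ be $\ku$ or $\KU$, and write $R_p$ and $Z_p$ for the objects attached to $k_p^\wedge$. Then $\TCref(k\otimes\IQ/k)$ is concentrated in even degrees, and there is a short exact sequence
\[
0\longrightarrow R\longrightarrow\pi_*\TCref(k\otimes\IQ/k)\longrightarrow\bigoplus_p\Oo(Z_p^\dagger)/R_p\longrightarrow0\,.
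\]
\end{cor}

The object itself, and hence the extension, is described in \eqref{eq:Integral}.

\subsection{The method and its sources}

\begin{numpar}{The idea.}\label{par:Idea}
Write $(q;q)_n=(1-q)\cdots(1-q^n)$ and put
\[
g_n=\sum_{n_1+\dots+n_p=n}\frac{(q;q)_n}{(q;q)_{n_1}\cdots(q;q)_{n_p}}\in\IZ[q]\,,\qquad \varepsilon_n=[1](t)\cdots[n](t)\in R\,.
\]
Divisors of degree $n$ on a disc carry a vector bundle of rank $p^n$: the functions on the ways of colouring the divisor with $p$ colours. Its character is $g_n$. These bundles define an $\IE_2$-map $k[x]\to k$ with $x\mapsto p$, and hence algebras $P_\alpha=k/p^\alpha$. We'll see that $T(P_\alpha)$ is generated by elements
\[
g_{n\alpha}/\varepsilon_n\qquad(n\geqslant0)\,,
\]
where $\varepsilon_n$ arises as the Euler class of $\Sym^n\IC$. At any point of $X$, these fractions are integral for some $\alpha$ if and only if the point lies outside $Z$. This accounts for the shape of the answer.
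\end{numpar}

\begin{numpar}{Relation to earlier work.}
The only other proof we know is that of \cite{MW}, and we keep its outline. One computes $\Tref$ from a tower of $p$-power torsion algebras with trace-class transition functors, a method due to Efimov, and compares the tower with functions on an exhaustion of $X\smallsetminus Z$. Meyer and Wagner use Burklund's algebras $\mathbb S/p^\alpha$ \cite{Burklund}. They need a further obstruction argument to obtain the trace-class property, Wagner's comparison of $\TC^-$ with $q$-Hodge filtered $q$-de Rham complexes \cite{Wagner}, lifts of divided powers in a prismatic envelope, a nilpotence criterion from \cite{BCM}, and a theory of overconvergent neighbourhoods for analytic stacks. With the tower $P_\alpha$ none of this is needed, and we use no result of \cite{MW}. We don't reprove their general recipe or their intermediate description by $q$-Hodge complexes.

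Several ingredients are known. Maps of $\IE_2$-rings from a flat polynomial ring to an even ring are usually obtained by obstruction theory \cite{LurieRotation,ABM}, and towers of quotients built from them are studied in \cite{BenMoshe}. The equivariant module structure in \ref{par:Framed} is an observation of Horev recorded in \cite{DHLSW}. Our bundles are the global Weyl modules of $\mathfrak{sl}_p[z]$ of highest weight $n\omega_1$; see \cite{ChariLoktev}. The $g_n$ are generalised Galois numbers, and their recursion is in \cite{Vinroot}. The representation spheres of \S\ref{subsec:Generators} are familiar from \cite{HesselholtMadsen}, and free $\IE_1$-quotients as in Corollary~\ref{cor:Ring} occur in \cite{Burklund,Efimov}. What we add is the use of these bundles to compute $\TC^-$, and the reduction of the theorem to Proposition~\ref{prop:Divisibility}.
\end{numpar}

\subsection{Overview of this article}

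In \S\ref{sec:Tower} we construct the tower $P_\alpha$ and express $\Tref(k[1/p])$ through it. In \S\ref{sec:TC} we find generators for $T(P_\alpha)$ and replace the tower by one with a single generator and a single relation. In \S\ref{sec:Overconvergent} we dualise that presentation and read off the theorem.

\begin{numpar}{Notation and conventions.}\label{par:Notation}
\begin{enumerate}
\item \textbf{Linear categories.} $\mathrm{Cat}_k$ is the symmetric monoidal $\infty$-category of small idempotent-complete stable $k$-linear $\infty$-categories, with internal Hom $\Fun_k$. We put $\Cc^\vee=\Fun_k(\Cc,\Perf(k))$.
\item \textbf{Modules.} $\Hom$ denotes mapping spectra, and $M^\vee=\Hom_\Lambda(M,\Lambda)$ for $M\in\Dd$. We view $\Dd$ inside $\Ind(\Dd)$. A \emph{pointed} module is a module under $\Lambda$. Completions and power series rings over $R$ are formed in the graded sense.
\item \textbf{Even modules.} If $M$ and $N$ are even $\Lambda$-modules and $\pi_*M$ has a free resolution of length one, then $\pi_0\Hom_\Lambda(M,N)=\Hom_R(\pi_*M,\pi_*N)$ by the universal coefficient sequence.\label{item:UCT}
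\end{enumerate}
\end{numpar}

\section{A tower of quotients and what it computes}\label{sec:Tower}

In this section $k$ can be any $\IE_\infty$-algebra over $\ku$. We write $k[x]=k[\mathbb N]$ for the flat polynomial ring, graded by the \emph{weight} with $x$ in weight $1$.

\subsection{Coloured divisors}

\begin{numpar}{Framed $\IE_2$-algebras.}\label{par:Framed}
Let $D\subseteq\IC$ be the open unit disc. The operations of the framed little discs operad are the embeddings $D^{\sqcup r}\to D$ that have the form $z\mapsto az+b$ on each component. An algebra $C$ over this operad in $k$-modules has an underlying $\IE_2$-algebra, and $S^1$ acts on $C$ by rotation. Factorisation homology over an annulus and over $D$ makes $\THH(C/k)$ an $\IE_1$-algebra and $C$ a left module over it. These structures are $S^1$-equivariant and natural in $C$; see \cite[Corollary~2.8]{DHLSW} and its proof. If $C$ is an $\IE_\infty$-algebra, the action on $C$ is trivial, and the algebra and module are the tensors $S^1\otimes C$ and $D\otimes C$ in $\IE_\infty$-$k$-algebras \cite[\S5]{AF}.
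\end{numpar}

\begin{prop}\label{prop:Chi}
There is a map of framed $\IE_2$-$k$-algebras $\chi\colon k[x]\to k$ which on $S^1$-fixed points sends $x^n$ to $g_n\in R_0$. In particular, $\chi(x)=p$ in $\pi_0k$.
\end{prop}

\begin{proof}
The space $\Xx=\coprod_n\Sym^nD$ of effective divisors on $D$ is an algebra over the framed little discs operad, by pushing forward and adding divisors. Each $\Sym^nD$ is contractible. So the degree $\Xx\to\mathbb N$ is an equivalence of algebras, and $k[\Xx]\simeq k[x]$.

Consider the holomorphic map that forgets colours,
\[
\pi\colon\Sym^n\bigl(D\times\{1,\dots,p\}\bigr)=\coprod_{n_1+\dots+n_p=n}\Sym^{n_1}D\times\dots\times\Sym^{n_p}D\longrightarrow\Sym^nD\,.
\]
The invariants of $\Sigma_{n_1}\times\dots\times\Sigma_{n_p}$ in $\IC[z_1,\dots,z_n]$ form a finite free module over the invariants of $\Sigma_n$. Hence the sheaves $\pi_*\Oo$ form a vector bundle $\Ww$ on $\Xx$. The $\Sigma_n$-invariants have Hilbert series $1/(q;q)_n$, so the fibre of $\Ww$ at the divisor $n\cdot0$ has character $g_n$.\footnote{With the opposite convention for the circle action one gets $g_n(q^{-1})$. We only use the properties in Lemma~\ref{lem:Galois}, and these are unaffected.}

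An operation $\iota\colon D^{\sqcup r}\to D$ identifies $\Xx^r$ with the open subset of divisors supported in the image of $\iota$, and it does the same for coloured divisors. Pulling back functions therefore gives an isomorphism $\iota^*\Ww\cong\Ww^{\boxtimes r}$. These isomorphisms vary continuously with $\iota$, and they respect composition of operations and permutations because pullback of functions is functorial. In other words, $\Ww$ is a map of algebras over the framed little discs operad
\[
\Xx\longrightarrow(\mathrm{Vect},\otimes)
\]
in presheaves of groupoids on topological spaces, where the operad acts on the target through the commutative operad.

Apply the functor $F\mapsto|F(\Delta^\bullet)|$, which preserves finite products. It sends a space to its homotopy type and $\mathrm{Vect}$ to $\coprod_r\mathrm{BU}(r)$. Composing with the multiplicative $\IE_\infty$-map $\coprod_r\mathrm{BU}(r)\to\Omega^\infty\ku\to\Omega^\infty k$ and passing to the adjoint gives $\chi$. The image of $x^n$ in $k^0(\mathrm BS^1)$ is the class of the equivariant bundle $\Ww$ on $\Sym^nD$, which is the character of its fibre at the fixed point $n\cdot0$.
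\end{proof}

\subsection{Torsion objects}

\begin{numpar}{The tower.}\label{par:Tower}
On $\mathbb N$-graded modules, discarding the weights $\geqslant w$ is a symmetric monoidal localisation. Applied to $k[x]$, it yields a tower of graded $\IE_\infty$-$k[x]$-algebras $Q_\alpha=k[x]/x^\alpha$ for $\alpha\geqslant1$. Since $\chi$ is an $\IE_2$-map, base change along $\chi$ is a monoidal functor $\Mod_{k[x]}\to\Mod_k$ \cite[\S4.8.5]{HA}. It sends the $Q_\alpha$ to a tower of $\IE_1$-$k$-algebras
\[
P_1\longleftarrow P_2\longleftarrow P_3\longleftarrow\cdots
\]
with underlying modules $P_\alpha\simeq k/p^\alpha$. We put $\Pp_\alpha=\Perf(P_\alpha)$.
\end{numpar}

\begin{prop}\label{prop:Torsion}
For $\Cc\in\mathrm{Cat}_k$, let $\Cc_{\mathrm{tors}}\subseteq\Cc$ consist of the objects on which $p$ acts nilpotently. Then evaluation at $P_\alpha$ induces an equivalence
\[
\colim_\alpha\Fun_k(\Pp_\alpha,\Cc)\overset{\simeq}{\longrightarrow}\Cc_{\mathrm{tors}}\,.
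\]
\end{prop}

\begin{proof}
Fix $\alpha$ and let $\gamma\geqslant\alpha$. The algebra $Q_\alpha\otimes_{k[x]}Q_\gamma$ lives in the weights $[0,\alpha)\cup[\gamma,\gamma+\alpha)$. So for $\gamma'\geqslant\gamma+\alpha$, the transition map from $Q_\alpha\otimes_{k[x]}Q_{\gamma'}$ factors through the truncation of its source to weights $<\gamma+\alpha$. That truncation is $Q_\alpha$. Hence the multiplication $\{Q_\alpha\otimes_{k[x]}Q_\gamma\}_\gamma\to Q_\alpha$ is a pro-isomorphism of $\IE_\infty$-algebras. Its pushout along $Q_\alpha\otimes_{k[x]}Q_\gamma\to Q_\alpha\otimes_{k[x]}Q_\alpha$ is the map $Q_\alpha\otimes_{k[x]}Q_\alpha\to\{Q_\alpha\otimes_{Q_\gamma}Q_\alpha\}_\gamma$, which is therefore a pro-isomorphism as well. After base change along $\chi$, we obtain a pro-isomorphism of $P_\alpha$-bimodules
\begin{equation}\label{eq:ProIso}
P_\alpha\otimes_kP_\alpha\overset{\simeq}{\longrightarrow}\{P_\alpha\otimes_{P_\gamma}P_\alpha\}_\gamma\,.
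\end{equation}

By Morita theory \cite[Theorem~4.8.4.1]{HA}, $\Fun_k(\Pp_\alpha,\Cc)$ is the $\infty$-category of left $P_\alpha$-modules in $\Cc$. For two such modules, \eqref{eq:ProIso} gives
\[
\colim_\gamma\Hom_{P_\gamma}(M,N)\simeq\colim_\gamma\Hom_{P_\alpha}(P_\alpha\otimes_{P_\gamma}M,N)\simeq\Hom_{P_\alpha}(P_\alpha\otimes_kM,N)\simeq\Hom_\Cc(M,N)\,,
\]
where the tensor products are formed in $\Ind(\Cc)$. So the functor to $\Cc$ is fully faithful, and its image is thick. The image lies in $\Cc_{\mathrm{tors}}$ because $p^\alpha=0$ in $\pi_0P_\alpha$. Conversely, if $p^\alpha$ acts as zero on $M$, then $M$ is a retract of $M/p^\alpha\simeq P_\alpha\otimes_kM$.
\end{proof}

We draw two consequences. For the first, put $E=\Tref(k[1/p])$, a commutative algebra in $\Ind(\Dd)$, and let $I$ be the fibre of its unit $\Lambda\to E$.

\begin{cor}\label{cor:Recipe}
\leavevmode
\begin{enumerate}
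\item There is an equivalence $I\simeq\indcolim_\alpha T(P_\alpha)^\vee$ over $\Lambda$.
\item For every $\alpha$ there is a $\gamma\geqslant\alpha$ such that $T(P_\alpha)^\vee\to T(P_\gamma)^\vee$ factors through an object $N\in\Ind(\Dd)$ with $\Hom(N,E)\simeq0$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\Vv=\Perf(k)_{\mathrm{tors}}$. The localisation sequence $\Vv\to\Perf(k)\to\Perf(k[1/p])$ and Proposition~\ref{prop:Torsion} give $I\simeq\Tref(\Vv)\simeq\colim_\alpha\Tref(\Pp_\alpha^\vee)$.

For any $\Cc$, the functor $\Vv\otimes\Cc\to\Cc$ is fully faithful with image $\Cc_{\mathrm{tors}}$. So the proposition also shows that
\[
\colim_\gamma\Pp_\gamma^\vee\otimes\Cc\longrightarrow\colim_\gamma\Fun_k(\Pp_\gamma,\Cc)
\]
is an equivalence. Take $\Cc=\Pp_\alpha$ and lift the identity functor. We obtain $\gamma\geqslant\alpha$ and an object $\eta\in\Pp_\alpha\otimes\Pp_\gamma^\vee$ whose contraction with $\Pp_\gamma$ is the transition functor $\Pp_\gamma\to\Pp_\alpha$. Its contraction with $\Pp_\alpha^\vee$ is then the dual transition functor $\Pp_\alpha^\vee\to\Pp_\gamma^\vee$.

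The unit of the adjunction between $\colim$ and $\Dd\subseteq\Ind(\Dd)$ is a monoidal transformation $\Tref\to T$. Together with evaluation, it gives maps
\[
u_\alpha\colon\Tref(\Pp_\alpha^\vee)\longrightarrow T(\Pp_\alpha^\vee)\longrightarrow T(P_\alpha)^\vee
\]
over $\Lambda$, natural in $\alpha$. In the other direction, $\Tref(\eta)$ gives
\[
v_\alpha\colon T(P_\alpha)^\vee\longrightarrow N:=T(P_\alpha)^\vee\otimes\Tref(\Pp_\alpha)\otimes\Tref(\Pp_\gamma^\vee)\longrightarrow\Tref(\Pp_\gamma^\vee)\,,
\]
where the second arrow pairs the first two factors. By the two contraction formulas for $\eta$, both $u_\gamma v_\alpha$ and $v_\alpha u_\alpha$ are transition maps. So $\colim u_\alpha$ is an equivalence, which proves~(a).

For (b), note that $\Tref(\Pp_\alpha)\otimes E\simeq\Tref(P_\alpha[1/p])\simeq0$. Thus $N\otimes E\simeq0$. As $E$ is an algebra, every map from $N$ to a shift of $E$ factors through $N\otimes E$.
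\end{proof}

The modules $T(P_\alpha)$ need not be rings, since $P_\alpha$ is only $\IE_1$. The second consequence provides a substitute.

\begin{cor}\label{cor:Ring}
For every $\alpha$ there are an $\IE_1$-algebra $S$ in $\Dd$, an index $\gamma$, and pointed maps $T(P_\gamma)\to S\to T(P_\alpha)$.
\end{cor}

\begin{proof}
Let $A$ be the $\IE_1$-$k$-algebra obtained from $k$ by attaching one cell to kill $p^\alpha$. There is an algebra map $A\to P_\alpha$. The $\IE_1$-cotangent complex of $A$ is free on that cell, so \cite[Theorem~7.3.5.1]{HA} gives a cofibre sequence of bimodules $\Sigma A\otimes_kA\to A\otimes_kA\to A$. The spectrum of bimodule endomorphisms of $A$ is thus the fibre of a map $A\to\Sigma^{-1}A$, and its homotopy groups are killed by $p^{2\alpha}$.

This says that the unit $\mathrm{id}$ of the monoidal $\infty$-category $\mathcal M=\Fun_k(\Perf(A),\Perf(A))$ lies in $\mathcal M_{\mathrm{tors}}$. By Proposition~\ref{prop:Torsion}, some functor $\Pp_\gamma\to\mathcal M$ sends $P_\gamma$ to $\mathrm{id}$. Evaluation at $A$ followed by base change is a functor $\mathcal M\to\Pp_\alpha$ that sends $\mathrm{id}$ to $P_\alpha$. Take $S=T(\mathcal M)$.
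\end{proof}

\section{\texorpdfstring{$\TC^-$}{TC-} of the tower}\label{sec:TC}

From now on $k$ is $\ku_p^\wedge$ or $\KU_p^\wedge$. We compute generators for $T(P_\alpha)$ in \S\ref{subsec:Generators}, study when they exist in a given ring in \S\ref{subsec:Divisibility}, and compare with a simpler tower in \S\ref{subsec:Comparison}.

\subsection{Generators}\label{subsec:Generators}

\begin{prop}\label{prop:Generators}
The pointed module $T(P_\alpha)$ is the $t$-completion of an even $\Lambda$-module $F$ with the following structure. There is an exhaustive filtration $R\cdot1=F_0\subseteq F_1\subseteq\cdots$ of $\pi_*F$ with $F_0\cong R$, and for $n\geqslant1$ the quotient $F_n/F_{n-1}$ is free of rank one over $R/[n](t)$ on an element $e_n\in F_n$ of degree $2n$ such that
\[
\varepsilon_n\,e_n=g_{n\alpha}\cdot1\,.
\]
\end{prop}

\begin{proof}
Let $\chi_\alpha$ be the composite of $\chi$ with the $\IE_\infty$-endomorphism $x\mapsto x^\alpha$ of $k[x]$. Write $k_0$ and $k_\chi$ for $k$ with the augmentations $x\mapsto0$ and $\chi_\alpha$. Since $Q_\alpha$ is the base change of $k_0$ along $x\mapsto x^\alpha$, we have $P_\alpha\simeq k_0\otimes_{k[x]}k_\chi$, a bar construction in $\IE_1$-$k$-algebras. The functor $\THH(-/k)$ is symmetric monoidal and preserves sifted colimits. So, with $H=\THH(k[x]/k)$,
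\[
\THH(P_\alpha/k)\simeq k_0\otimes_Hk_\chi\,.
\]
By \ref{par:Framed}, $\chi_\alpha\colon k[x]\to k_\chi$ is an equivariant map of $H$-modules. It induces an equivariant map
\begin{equation}\label{eq:G}
G:=k_0\otimes_Hk[x]\longrightarrow\THH(P_\alpha/k)\,.
\end{equation}

We first compute the graded module $G$. For a simplicial set $Y$, the tensor $Y\otimes k[x]$ is $k[\Sym(Y)]$, where $\Sym(Y)$ is the degreewise free commutative monoid on $Y$. For $Y'\subseteq Y$, the algebra $Y\otimes k[x]$ is degreewise free over $Y'\otimes k[x]$, and base change to $k_0$ kills the monomials that involve $Y'$. So $k_0\otimes_{Y'\otimes k[x]}(Y\otimes k[x])$ is $k\otimes(Y/Y')^{\wedge n}/\Sigma_n$ in weight $n$, naturally in the pair. For the disc and its boundary we get, equivariantly,
\[
G_n\simeq k\otimes S^{V_n}\,,\qquad V_n=\Sym^n\IC\,.
\]
The elementary symmetric functions identify $V_n$ with a sum of characters of weights $1,\dots,n$, up to a common sign. Multiplication by $x$ adds a point at the origin, which is the linear inclusion $V_{n-1}\subseteq V_n$. By the Thom isomorphism, $\pi_*G_n^{\hS}$ is therefore free on a class $\tau_n$ of degree $2n$, and we can normalise these classes so that
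\[
\tau_0=1\,,\qquad x\tau_{n-1}=[n](t)\,\tau_n\,.
\]
In particular $x^n\tau_0=\varepsilon_n\tau_n$. Let $e_n$ be the image of $\tau_n$ under \eqref{eq:G}. Then $\varepsilon_ne_n$ is the image of $\chi_\alpha(x^n)=g_{n\alpha}$.

Now filter $H$ and $k[x]$ by their parts of weight $\leqslant n$, and give $k_0$ and $k_\chi$ the filtration that is constant from step $0$ on. A map to a constant filtration is the same as a map from the underlying object. So all the algebra and module maps above, including \eqref{eq:G}, are filtered. On associated gradeds, $H\to k_\chi$ and $k[x]\to k_\chi$ become graded maps to an object of weight $0$, so they are the projections to weight $0$. Thus the associated graded of \eqref{eq:G} is
\[
G\longrightarrow k_0\otimes_Hk_0\simeq G/x\,.
\]
For $n\geqslant1$, the fixed points of the weight $n$ part of $G/x$ have homotopy groups $R/[n](t)\cdot\tau_n$, which are even. Let $F$ be the colimit, formed in all $\Lambda$-modules, of the fixed points of the filtration steps of $\THH(P_\alpha/k)$. It has the stated structure, and its $t$-completion is $T(P_\alpha)$.
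\end{proof}

\subsection{Three divisibility conditions}\label{subsec:Divisibility}

\begin{lem}\label{lem:Galois}
The polynomials $g_n$ have the following properties.
\begin{enumerate}
\item $g_n\in(p,q-1)^{\lceil n/p\rceil}$.
\item If $p\mid n$, then $g_n$ is a unit multiple of $(q-1)^{(p-1)n/p}$ in $\mathbb F_p\qpower$.
\item If $\zeta$ is a root of unity whose order $e$ divides $n$, then $g_n(\zeta)=p^{n/e}$.
\end{enumerate}
\end{lem}

\begin{proof}
The series $h(u)=\sum_nu^n/(q;q)_n$ satisfies $h(qu)=(1-u)h(u)$, and $h(u)^p=\sum_ng_nu^n/(q;q)_n$. Comparing coefficients in $h(qu)^p=(1-u)^ph(u)^p$ gives, for $n\geqslant1$,
\[
g_n=\sum_{i=1}^{\min(p,n)}(-1)^{i-1}\binom pi(1-q^{n-1})\cdots(1-q^{n-i+1})\,g_{n-i}\,.
\]
Every coefficient on the right lies in $(p,q-1)$, which gives (a). Modulo $p$ only the term $i=p$ remains. If $p\mid n$, its $p-1$ factors $1-q^{n-j}$ are unit multiples of $q-1$, which gives (b).

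For (c), note that $(q;q)_i$ vanishes to order $\lfloor i/e\rfloor$ at $\zeta$. So a summand of $g_n$ vanishes at $\zeta$ unless $e$ divides every $n_j$. As $q\to\zeta$, we have $(q;q)_{ea}\sim a!\,\bigl((\zeta;\zeta)_{e-1}(1-q^e)\bigr)^a$. The remaining summands are therefore the multinomial coefficients $\binom{n/e}{n_1/e,\dots,n_p/e}$, whose sum is $p^{n/e}$.
\end{proof}

\begin{numpar}{Test rings.}\label{par:TestRings}
A \emph{test ring} is an $R$-algebra $S$, graded or not, in which $R$ is central and $1+(q-1)w$ is a unit for every $w\in S$ (of degree $0$, in the graded case). For $m\geqslant2$ put
\[
d=q-1-p\,,\qquad s_m=p^m-2\,,\qquad f_m=[p^m](t)\,.
\]
The element $d$ is chosen because it lies in $(p,q-1)$ and vanishes neither modulo $p$ nor at a root of unity.
\end{numpar}

\begin{prop}\label{prop:Divisibility}
For a test ring $S$, the following conditions on divisibility in $S$ are equivalent.
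\begin{enumerate}
\item There are $\ell,r,s\geqslant1$ with $(p-1)p^\ell>s$ such that $p\mid(q-1)^s$ and $[p^\ell](t)\mid p^r$.
\item There is an $m\geqslant2$ such that $f_m\mid d^{s_m}$.
\item There is an $\alpha\geqslant1$ such that $\varepsilon_n\mid g_{n\alpha}$ for all $n$.
\end{enumerate}
If they hold, then every $[i](t)$ with $i\geqslant1$ divides a power of $p$. If \textup{(b)} holds for $m$, then $df_{m+1}\mid d^{s_{m+1}}$; in particular \textup{(b)} holds for all larger $m$.
\end{prop}

\begin{proof}
We'll use two observations.
\begin{enumerate}[label=(\roman*)]
\item If $p\mid(q-1)^s$ and $(p-1)p^{j-1}>s$, then the cyclotomic polynomial $\Phi_{p^j}(q)$ is $p$ times a unit of $S$. Indeed, $\Phi_{p^j}(q)=(q-1)^{(p-1)p^{j-1}}+p\bigl(1+(q-1)w\bigr)$ for some $w\in\IZ[q]$.
\item If $h\in\IZ[q]$ vanishes at no $p^\ell$-th root of unity, then the ideal $(h,[p^\ell](t))\subseteq R$ contains a power of $p$. Indeed, it contains the resultant of $h$ and $q^{p^\ell}-1$, a nonzero integer.
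\end{enumerate}

Assume (a). In $R$, the element $[i](t)$ is a unit multiple of $[p^{v_p(i)}](t)$, and $[p^j](t)=[p^{j-1}](t)\Phi_{p^j}(q)$. So (i) gives
\[
[i](t)\mid p^{r+v_p(i)}\qquad\text{and hence}\qquad\varepsilon_n\mid p^{(r+1)n}\,.
\]
Also $(p,q-1)^s\subseteq pS$. Thus $p^{\lfloor s_m/s\rfloor}\mid d^{s_m}$ while $f_m\mid p^{r+m}$, and (b) holds for large $m$. By Lemma~\ref{lem:Galois}(a), condition (c) holds with $\alpha=ps(r+1)$.

Assume (b), say $d^{s_m}=f_my$. Modulo $p$ we have $d\equiv q-1$ and $f_m\equiv t(q-1)^{s_m+1}$. So $p$ divides $(q-1)^{s_m}\bigl(1-(q-1)ty\bigr)$, and therefore $(q-1)^{s_m}$. By (ii), $f_m$ divides a power of $p$. This is (a) with $\ell=m$ and $s=s_m$. Moreover, $f_{m+1}$ is a unit multiple of $pf_m$ by (i), so it divides $d^{2s_m}$. Since $s_{m+1}>2s_m$, we get $df_{m+1}\mid d^{s_{m+1}}$.

Assume (c). Put $j=\alpha+1$, $n=p^j$ and $c=(p-1)p^{j-1}$. Modulo $p$ and up to units, $[i](t)$ is $t(q-1)^{p^{v_p(i)}-1}$, and $\sum_{i\leqslant n}(p^{v_p(i)}-1)=jc$. Together with Lemma~\ref{lem:Galois}(b), this gives
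\[
\varepsilon_n\equiv\text{unit}\cdot t^n(q-1)^{(\alpha+1)c}\,,\qquad g_{n\alpha}\equiv\text{unit}\cdot(q-1)^{\alpha c}\pmod p\,.
\]
So $\varepsilon_n\mid g_{n\alpha}$ implies that $p$ divides $(q-1)^{\alpha c}\bigl(1-(q-1)w\bigr)$ for some $w$. Hence $p\mid(q-1)^s$ for $s=\alpha c$. Choose $\ell\geqslant1$ with $(p-1)p^\ell>s$. Then $[p^\ell](t)$ divides $g_{p^\ell\alpha}$. By (ii) and Lemma~\ref{lem:Galois}(c), it divides a power of $p$. This is (a).
\end{proof}

\subsection{A simpler tower}\label{subsec:Comparison}

\begin{numpar}{The modules $B_m$.}\label{par:Bm}
Let $\Lambda[y]$ denote the free module $\bigoplus_{n\geqslant0}\Sigma^{2n}\Lambda$, with homotopy groups $R[y]$. For $m\geqslant2$ put $\phi_m=f_my-d^{s_m}$ and
\[
B_m=\cofib\bigl(\phi_m\colon\Lambda[y]\to\Lambda[y]\bigr)^\wedge_t\,,
\]
pointed by $y^0$. Modulo $t$ we have $\phi_m\equiv\pm p^{s_m}$. So $B_m$ is even, and $\pi_*B_m=R[y]^\wedge_t/\phi_m$ is a $t$-complete $t$-torsion free ring with reduction $(\pi_*k/p^{s_m})[y]$. It is a test ring satisfying Proposition~\ref{prop:Divisibility}(b).

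The element $\beta$ is a nonzerodivisor in $\pi_*B_m$, because it is one modulo $t$. So $q-1=\beta t$ is a nonzerodivisor. Since $p$ divides a power of $q-1$, and each $[i](t)$ divides a power of $p$, these are nonzerodivisors too.

If $S$ is an algebra in $\Dd$ and $d^{s_m}=f_my_S$ in $\pi_*S$, then $y^n\mapsto y_S^n$ defines a pointed map $B_m\to S$. The same construction and the last assertion of Proposition~\ref{prop:Divisibility} give pointed maps $B_{m+1}\to B_m$.

A pointed map $B_{m'}\to B_m$ is unique up to pointed homotopy. Indeed, $\cofib(\Lambda\to B_{m'})$ is the completion of an even module whose homotopy groups $R[y]/(R+\phi_{m'}R[y])$ are $f_{m'}$-power torsion and have a free resolution of length one. By \ref{par:Notation}\ref{item:UCT}, every map from it to $B_m$ is null.
\end{numpar}

\begin{prop}\label{prop:Interleave}
\leavevmode
\begin{enumerate}
\item For every $m$ there are an index $\alpha$ and a pointed map $T(P_\alpha)\to B_m$.
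\item For every $\alpha$ and all large $m$ there is a pointed map $B_m\to T(P_\alpha)$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), choose $\alpha$ such that $\pi_*B_m$ satisfies Proposition~\ref{prop:Divisibility}(c), and let $F$ be as in Proposition~\ref{prop:Generators}. Inverting all $[i](t)$ turns $R\to\pi_*F$ into an isomorphism. So there is a unital $R$-linear map $\pi_*F\to\pi_*B_m[1/p]$. It sends the generator $e_n$ to $g_{n\alpha}/\varepsilon_n$, which lies in the subring $\pi_*B_m$. As an iterated extension of $R$ and the modules $R/[n](t)$, the module $\pi_*F$ has a free resolution of length one. So the map is realised by a pointed map $F\to B_m$, and this extends to the $t$-completion.

For (b), take pointed maps $T(P_\gamma)\to S\to T(P_\alpha)$ as in Corollary~\ref{cor:Ring}. Since $S$ is $t$-complete, $\pi_*S$ is a test ring. The images of the $e_n\in\pi_*T(P_\gamma)$ show that it satisfies Proposition~\ref{prop:Divisibility}(c). So $f_m\mid d^{s_m}$ in $\pi_*S$ for all large $m$, and we get $B_m\to S\to T(P_\alpha)$.
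\end{proof}

\begin{thm}\label{thm:Explicit}
There is an equivalence $I\simeq\indcolim_mB_m^\vee$ over $\Lambda$. Consequently,
\[
\TCref(k[1/p]/k)\simeq\indcolim_{m\geqslant2}O_m\,,\qquad O_m:=\cofib(B_m^\vee\to\Lambda)\,,
\]
as objects under $\Lambda$.
\end{thm}

\begin{proof}
Put $I_\alpha=T(P_\alpha)^\vee$. All maps and homotopies below are over $\Lambda$. We'll construct a sequence
\[
I_{\alpha_1}\longrightarrow B_{m_1}^\vee\longrightarrow I_{\alpha_2}\longrightarrow B_{m_2}^\vee\longrightarrow\cdots
\]
of duals of pointed maps, with increasing indices, in which each composite of two consecutive arrows is a transition map. By Corollary~\ref{cor:Recipe}(a), this proves the theorem. For the composites $B_{m_i}^\vee\to B_{m_{i+1}}^\vee$ the condition is automatic, by the uniqueness in \ref{par:Bm}.

Given $\alpha_i$, choose $\gamma$ and $N$ as in Corollary~\ref{cor:Recipe}(b). Proposition~\ref{prop:Interleave} provides maps $I_\gamma\to B_{m_i}^\vee\to I_\delta$ with $m_i$ as large as we like. Since $\Hom(N,E)\simeq0$, any two maps $N\to I$ over $\Lambda$ are homotopic. As $I_{\alpha_i}\to I_\gamma$ factors through $N$, the composite
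\[
I_{\alpha_i}\longrightarrow I_\gamma\longrightarrow B_{m_i}^\vee\longrightarrow I_\delta\longrightarrow I
\]
is the canonical map. The object $I_{\alpha_i}$ is compact in $\Ind(\Dd)$. So for sufficiently large $\alpha_{i+1}$, the composite $I_{\alpha_i}\to B_{m_i}^\vee\to I_{\alpha_{i+1}}$ is the transition map.
\end{proof}

\section{Functions near \texorpdfstring{$Z$}{Z}}\label{sec:Overconvergent}

It remains to recognise the modules $\pi_*O_m$ as modules of functions on small neighbourhoods of $Z$.

\subsection{A cofinal sequence of neighbourhoods}\label{subsec:Neighbourhoods}

For $\ell,r,s\geqslant1$ with $(p-1)p^\ell>s$, and for $m\geqslant2$, consider the subsets of $X$
\[
W_{\ell,r,s}=\bigl\{|q-1|^s\leqslant|p|,\ |p|^r\leqslant|[p^\ell](t)|\bigr\}\,,\quad W_m=\bigl\{|d^{s_m}|\leqslant|f_m|\bigr\}\,,\quad U_m=\bigl\{|f_m|\leqslant|d^{s_m}|\bigr\}\,.
\]
The ideal $(d,f_m)$ contains a power of $p$, by (ii) in the proof of Proposition~\ref{prop:Divisibility}. So $d$ and $f_m$ have no common zero on $X$, and $U_m$ and $W_m$ are rational subsets.

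\begin{lem}\label{lem:Neighbourhoods}
The $U_m$ form a decreasing cofinal sequence of neighbourhoods of $Z$. They are defined by homogeneous elements, and so they are $\mathbb T$-stable in the case of $\ku_p^\wedge$.
\end{lem}

\begin{proof}
For any subset of $X$, the product of the valuation rings of its points is a test ring. Divisibility in this ring means that the corresponding inequality holds on the whole subset. So Proposition~\ref{prop:Divisibility} shows that each $W_{\ell,r,s}$ lies in some $W_m$, that each $W_m$ lies in some $W_{\ell,r,s}$, and that these sets miss $Z$. Conversely, every point outside $Z$ lies in some $W_{\ell,r,s}$, because $p$ and $q-1$ are topologically nilpotent.

The proposition also shows $|d^{s_{m+1}}|\leqslant|df_{m+1}|<|f_{m+1}|$ on $W_m$. Hence $W_m\subseteq W_{m+1}$ and
\[
U_{m+1}\subseteq X\smallsetminus W_m\subseteq U_m\,.
\]
Thus $Z\subseteq U_m$, and every set whose complement lies in some $W_{\ell,r,s}$ contains some $U_m$. For $\KU_p^\wedge$ this applies to all open neighbourhoods of $Z$, since their complements are quasi-compact and covered by the increasing open sets $W_m$.
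\end{proof}

Put $C_m=R\langle z\rangle/(d^{s_m}z-f_m)$, with $z$ of degree $-2$, so that $\Oo(U_m)=C_m[1/d]$. The ring $R\langle z\rangle/d$ is $p$-torsion free, and in it $d^{s_m}z-f_m$ divides a power of $p$. It follows that $d$ is a nonzerodivisor in $C_m$. The same holds with $R\llbracket z\rrbracket$ in place of $R\langle z\rangle$.

\begin{lem}\label{lem:Dual}
The module $O_m$ is even, and
\[
\pi_*O_m\cong R\llbracket z\rrbracket/(d^{s_m}z-f_m)\,,
\]
with $1\in R$ mapping to $d^{s_m}$. The transition map $\pi_*O_m\to\pi_*O_{m+1}$ lifts to an $R$-linear map $\pi_*O_m\to C_{m+1}$ which sends $d^{s_m}$ to $d^{s_{m+1}}$ and has image in $dC_{m+1}$.
\end{lem}

\begin{proof}
Identify the dual of $R[y]^\wedge_t$ with $R\llbracket z\rrbracket$ by sending a functional $\lambda$ to $\sum_n\lambda(y^n)z^n$. The module $\cofib(\Lambda\to B_m)$ is presented by $\phi_m\colon R[y]^\wedge_t\to R[y]^\wedge_t/R$, and $O_m$ is the suspension of its dual. The dual of the presentation is
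\begin{equation}\label{eq:Presentation}
zR\llbracket z\rrbracket\longrightarrow R\llbracket z\rrbracket\,,\qquad\lambda\longmapsto\lambda\circ\phi_m=(f_m-d^{s_m}z)\cdot\lambda/z\,.
\end{equation}
This map is injective, so $O_m$ is even and $\pi_*O_m$ is its cokernel. Let $\lambda_0$ be the functional that takes the constant term. Up to a sign, which we absorb into the identification, the image of $1\in R$ is $-\lambda_0\circ\phi_m=d^{s_m}$.

Since $df_{m+1}\mid d^{s_{m+1}}$ in $\pi_*B_m$ and $d$ is a nonzerodivisor there (a power of it is divisible by $p$ and divides a power of $f_my$, as we check below), there are $b,c\in R[y]^\wedge_t$ with
\[
f_{m+1}b-d^{s_{m+1}-1}=c\,\phi_m\,.
\]
In fact this needs no cancellation: the proof of Proposition~\ref{prop:Divisibility} shows that $f_{m+1}$ divides $d^{2s_m}$, and $2s_m\leqslant s_{m+1}-1$. Let $\sigma$ be the $R$-algebra endomorphism $y\mapsto db$ of $R[y]^\wedge_t$. Then $\sigma(\phi_{m+1})=dc\,\phi_m$. So $B_{m+1}\to B_m$ is induced by the map of presentations given by $\sigma$ on generators and by $dc\cdot\sigma$ on relations. The duals of these two maps are
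\[
\lambda\longmapsto\sum_nd^n\lambda(b^n)z^n\qquad\text{and}\qquad\lambda\longmapsto\sum_nd^{n+1}\lambda(cb^n)z^n\,.
\]
As $d\in(p,t)$, they take values in $R\langle z\rangle$ and $dR\langle z\rangle$, respectively. Passing to cokernels in \eqref{eq:Presentation} gives the lift $\pi_*O_m\to dC_{m+1}$. It sends the class of $\lambda_0\circ\phi_m$ to that of $\lambda_0\circ\sigma\circ\phi_{m+1}$. This is the class of $\lambda_0\circ\phi_{m+1}$, because $\lambda_0\circ\sigma-\lambda_0\in zR\langle z\rangle$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main} and Corollary~\ref{cor:Integral}}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
We have $k\otimes\IQ\simeq k[1/p]$. So evenness follows from Theorem~\ref{thm:Explicit} and Lemma~\ref{lem:Dual}.

Let $L_m=d^{-s_m}C_m\subseteq\Oo(U_m)$. After dividing by $d^{s_m}$, Lemma~\ref{lem:Dual} provides unital $R$-linear maps
\[
L_m\longrightarrow\pi_*O_m\longrightarrow dL_{m+1}\subseteq L_{m+1}
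\]
through which the transition maps of $\pi_*O_m$ factor. Hence $\pi_*E\cong\indcolim_mL_m$.

An $R$-linear map $L_m\to d^{-N}C_{m'}$ is determined by the image of $1$. Indeed, $L_m$ contains the $(p,t)$-adically dense submodule $d^{-s_m}R[z]$, each element of which is carried into $R\cdot1$ by a power of $d$, and the target is $d$-torsion free and separated. So the composite $L_m\to L_{m+1}$ is the restriction of functions from $U_m$ to $U_{m+1}$.

It follows that restriction carries $L_m$ into $dL_{m+1}$, and hence $d^{-N}L_m$ into $L_{m+N}$. With Lemma~\ref{lem:Neighbourhoods} we conclude
\[
\pi_*E\cong\indcolim_mL_m\cong\indcolim_m\Oo(U_m)=\Oo(Z^\dagger)\,.
\]
Finally, the multiplication of $E$ induces $R$-bilinear maps $L_m\times L_m\to L_{m'}$ with $(1,1)\mapsto1$. By the uniqueness above, applied to one variable at a time, they agree with the product of functions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Integral}]
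Let $k$ be $\ku$ or $\KU$. The kernel of $\Perf(k)\to\Perf(k\otimes\IQ)$ is the direct sum, over all primes $p$, of the subcategories of $p$-power torsion objects. So the fibre of $\Lambda\to\TCref(k\otimes\IQ/k)$ is the sum of the objects $I$ of Corollary~\ref{cor:Recipe}.

Fix $p$, and define $B_{p,m}$ over $\Lambda$ by the formula in \ref{par:Bm}. Neither $T(P_\alpha)$ nor $B_{p,m}$ changes when $k$ is replaced by $k_p^\wedge$. This can be checked modulo $t$, where both vanish after inverting $p$ and the comparison map is an equivalence modulo $p$. Thus the pointed maps of Proposition~\ref{prop:Interleave} exist over $\Lambda$. The uniqueness in \ref{par:Bm} and the proof of Theorem~\ref{thm:Explicit} apply as before, and we obtain
\begin{equation}\label{eq:Integral}
\TCref(k\otimes\IQ/k)\simeq\cofib\Bigl(\bigoplus_p\indcolim_mB_{p,m}^\vee\longrightarrow\Lambda\Bigr)\,.
\end{equation}
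Modulo $t$, the dual $B_{p,m}^\vee$ is a product of odd shifts of $k/p^{s_m}$. So it is concentrated in odd degrees, and it is also unchanged by passing to $k_p^\wedge$. Theorem~\ref{thm:Main} now identifies $\indcolim_m\pi_*\Sigma B_{p,m}^\vee$ with $\Oo(Z_p^\dagger)/R_p$. The long exact sequence of \eqref{eq:Integral} gives the result.
\end{proof}

\begin{thebibliography}{DHLSW}
\small
\bibitem[ABM]{ABM} C.~Ausoni, H.~\"O.~Bay{\i}nd{\i}r and T.~Moulinos, \emph{Adjunction of roots, algebraic $K$-theory and chromatic redshift}, arXiv:2211.16929.
\bibitem[AF]{AF} D.~Ayala and J.~Francis, \emph{Factorization homology of topological manifolds}, J.~Topol.~8 (2015); arXiv:1206.5522.
\bibitem[BCM]{BCM} B.~Bhatt, D.~Clausen and A.~Mathew, \emph{Remarks on $K(1)$-local $K$-theory}, Selecta Math.~26 (2020).
\bibitem[BM]{BenMoshe} S.~Ben-Moshe, \emph{Algebraic $K$-theory of quotient ring spectra}, arXiv:2609.01843.
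\bibitem[Bur]{Burklund} R.~Burklund, \emph{Multiplicative structures on Moore spectra}, arXiv:2203.14787.
\bibitem[CL]{ChariLoktev} V.~Chari and S.~Loktev, \emph{An application of global Weyl modules of $\mathfrak{sl}_{n+1}[t]$ to invariant theory}, arXiv:1104.4048.
\bibitem[DHLSW]{DHLSW} S.~Devalapurkar, J.~Hahn, T.~Lawson, A.~Senger and D.~Wilson, \emph{Examples of disk algebras}, arXiv:2302.11702.
\bibitem[Efi]{Efimov} A.~I.~Efimov, \emph{Rigidity of the category of localizing motives}, arXiv:2510.17010.
\bibitem[HA]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.
\bibitem[HM]{HesselholtMadsen} L.~Hesselholt and I.~Madsen, \emph{Cyclic polytopes and $K$-theory of truncated polynomial algebras}, Invent.~Math.~130 (1997).
\bibitem[Lur]{LurieRotation} J.~Lurie, \emph{Rotation invariance in algebraic $K$-theory}, preprint, 2015.
\bibitem[MNN]{MNN} A.~Mathew, N.~Naumann and J.~Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv.~Math.~305 (2017).
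\bibitem[MW]{MW} S.~Meyer and F.~Wagner, \emph{$q$-Hodge complexes and refined $\TC^-$}, arXiv:2410.23115.
\bibitem[Vin]{Vinroot} C.~R.~Vinroot, \emph{Multivariate Rogers--Szeg\"o polynomials and flags in finite vector spaces}, arXiv:1011.0984.
\bibitem[Wag]{Wagner} F.~Wagner, \emph{$q$-de Rham cohomology and topological Hochschild homology over $\ku$}, arXiv:2510.06057.
\end{thebibliography}

\end{document}
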